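\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large Proper $G_a$-actions on $\C^4$ preserving a coordinate:\\
a short proof}\\[4ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT. We give a short proof of Kaliman's theorem that such actions are
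translations. It works over every field of characteristic zero and consists in
lifting invariants from a fiber of the preserved coordinate. We also reprove
the extension of this theorem to proper actions on factorial fourfolds fibered
over a curve.\\[4ex]
\end{center}

\section*{Introduction}

An action of the additive group $G_a$ on an affine variety $X$ is called a
translation if $X\simeq Q\times \mathbb{A}^1$ and the group acts by addition on
the second factor. Translations are proper, and proper actions are free. On
$\C^3$ the three notions coincide \cite{Ka04}. Winkelmann \cite{Wi} found a free
action on $\C^4$ which is not proper and a proper action on $\C^5$ which is not
a translation. For proper actions on $\C^4$ the triangular case was settled by
Dubouloz, Finston, and Jaradat \cite{DFJ}. Kaliman then proved the following
\cite[Theorem 0.1 and Section 9]{Ka18}.\footnote{A footnote in \cite{Ka18}
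reports an independent proof by Bhatwadekar and Gupta. We do not know of a
published account of it.}

\begin{thm}\label{0.1}
Let $\bk$ be a field of characteristic zero. If a proper $G_a$-action on
$\mathbb{A}^4_\bk$ preserves a coordinate, then in some polynomial coordinate
system it is given by $(x_1,x_2,x_3,x_4)\mapsto (x_1,x_2,x_3,x_4+\tau)$.
\end{thm}

The proof in \cite{Ka18} first builds the categorical quotient as a tower of
affine modifications, whose centers are controlled by analytic methods. It then
uses Hironaka's flattening theorem and an auxiliary finite cover to compare this
quotient with the orbit space. Finite generation of the ring of invariants in
this situation is also known from the work of Bhatwadekar and Daigle
\cite{BhDa}.

The proof below needs neither the structure of that ring nor its finite
generation. Let $t$ be the preserved coordinate. On the fiber $t=0$ there are
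coordinates $u,v,w$ in which the action is the translation along $w$, and it is
enough to extend $u$ and $v$ to invariants of the whole space. We deform the
line $u=w=0$ formally in the direction of $t$. By properness the orbits through
the deformed line sweep out a closed hypersurface. The equation of this
hypersurface is invariant, and Nakayama's lemma shows that it restricts to $u$.
This argument is Proposition \ref{lift}, and the proof of Theorem \ref{0.1} is
completed in Section 3. Apart from basic commutative algebra it uses only the
facts (F1)--(F3) below, on which \cite{Ka18} relies as well.

In \cite{Ka18} Theorem \ref{0.1} is deduced from a result about more general
fourfolds. Our proof does not pass through that result, but in Section 4 we
recover it in the following form. Recall that an affine curve is polynomial if
its normalization is $\C$.

\begin{thm}\label{0.2}
Let $X$ be a factorial complex affine fourfold and $\varphi:X\to B$ be a
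morphism onto a smooth affine curve with function field $K$. Consider a
$G_a$-action on $X$ preserving the fibers $X_b=\varphi^{-1}(b)$, and assume that

$\bullet$ the invariants on the generic fiber form a polynomial ring $K[x,y]$;

$\bullet$ every $X_b$ is normal and has no nonconstant morphism to a
non-polynomial affine curve.

\noindent Then the following holds.

{\rm (1)} The ring of invariants is the coordinate ring of an affine variety $Q$.

{\rm (2)} There is a $B$-morphism $Q\to B\times\C^2$ which is an isomorphism over
a dense open subset of $B$, and every fiber of $Q\to B$ is isomorphic to
$C\times\C$ for some polynomial curve $C$.

{\rm (3)} If the action is proper and restricts to a translation on every $X_b$,
then $Q$ is a vector bundle of rank two over $B$, and the action is a
translation on $X\simeq Q\times\C$.
\end{thm}

Statement (3) is \cite[Theorem 0.2(3)]{Ka18} with the Cohen--Macaulay assumption
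removed. Statements (1) and (2) are asserted in \cite{Ka18} for non-normal
fibers too. That case plays no role in Theorem \ref{0.1} or in Statement (3),
and it is not treated here.

Several ingredients come from earlier work. Localizing at a point of the base
and identifying the quotient by (F2) and (F3) follows \cite{DFJ} and
\cite{Ka18}. Sweeping a multisection by a proper action goes back to Seshadri
\cite{Ses} and appears in both of these papers. The new step is to use the
equation of the swept hypersurface to lift invariants.

\section{General facts}

\begin{nota}
All rings are commutative $\Q$-algebras, and $A^{[n]}$ is a polynomial ring in
$n$ variables over $A$. A $G_a$-action on $X=\Spec\cB$ corresponds to a locally
nilpotent derivation (LND) $\nu$ of $\cB$. Its comorphism is
$e^{\tau\nu}:\cB\to\cB[\tau]$ and its ring of invariants is $\Ker\nu$. It is free
if $\nu(\cB)$ generates the unit ideal. A slice is an element $s$ with
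$\nu(s)=1$. If a slice exists, then $\cB$ is the polynomial ring $(\Ker\nu)[s]$
and $\nu=\partial/\partial s$ \cite[Chapter 1]{Fre}.

For a discrete valuation ring $A$ we write $t$ for a uniformizer, $K$ for the
field of fractions, and $\kappa$ for the residue field. A bar denotes reduction
modulo $t$.
\end{nota}

We quote three theorems.

\medskip
(F1) {\em If $\kappa$ is a field of characteristic zero, then every free LND of
$\kappa^{[3]}$ equals $\partial/\partial w$ in suitable coordinates $u,v,w$.}
The kernel is $\kappa^{[2]}$ by \cite{Miy} and a slice exists by \cite{Ka04};
see \cite{DaKa} for arbitrary $\kappa$.

(F2) {\em Let $A\supset\Q$ be a discrete valuation ring and $R\supset A$ be a
domain finitely generated over $A$. If $R[1/t]=K^{[2]}$ and $R/tR=\kappa^{[2]}$,
then $R=A^{[2]}$} \cite[Theorem 1]{Sa}.

(F3) {\em If $R$ is a finitely presented algebra over a ring $A$ and
$R_{\mathfrak m}=A_{\mathfrak m}^{[2]}$ for all maximal ideals $\mathfrak m$ of
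$A$, then $R$ is the symmetric algebra of a projective $A$-module of rank two}
\cite[Theorem 4.4]{BCW}.

\begin{defi}
The action (or $\nu$) is proper if the morphism $G_a\times X\to X\times X$,
$(\tau,p)\mapsto(p,\tau.p)$, is proper. For a morphism of affine schemes this
means that it is finite. Thus properness is the condition
\[
\text{(P)}\qquad \tau \text{ is integral over the subring of } \cB[\tau]
\text{ generated by } \cB \text{ and } e^{\tau\nu}(\cB).
\]
\end{defi}

Condition (P) does not involve the base ring. It is carried along by any ring
homomorphism commuting with the derivations, so it survives localization, base
change, and passage to the quotient by a $\nu$-stable ideal. It implies
freeness: if $\nu(\cB)$ lay in a maximal ideal $\mathfrak m$, then (P) would hold
for the zero derivation of the field $\cB/\mathfrak m$.

\begin{lem}\label{sweep}
Let $\nu$ be a proper LND of $\cB$, let $T$ be a subring of $\Ker\nu$, and let
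$\pi:\cB\to S$ be a homomorphism such that $S$ is a finite $T$-module. Then the
homomorphism
\[
\mu:\cB\to S[\tau],\qquad \mu(f)=\sum_{i\ge0}\pi(\nu^if)\,\tau^i/i!
\]
is finite.
\end{lem}

\begin{proof}
Let $S'\subset S[\tau]$ be the ring generated by $S$ and $\mu(\cB)$. It is finite
over $\mu(\cB)$ because $\mu|_T=\pi|_T$. Applying $\pi$ to the equation provided
by (P), we see that $\tau$ is integral over $S'$.
\end{proof}

\begin{lem}\label{x}
Let $A$ be a discrete valuation ring and $\cB\supset A$ be a domain finitely
generated over $A$ with $t\cB\ne\cB$. Let $x\in\cB[1/t]$ be transcendental over
$K$. Then, after replacing $x$ by an element of $K^*x+K$, one has $x\in\cB$ and
$\bar x\notin\kappa$.
\end{lem}

\begin{proof}
We can suppose that $x\in\cB$. Take a $K$-derivation $\delta$ of the field of
fractions of $\cB$ with $\delta(x)\neq0$, and clear denominators so that
$\delta(\cB)\subset\cB$. As long as $\bar x=\bar a$ for some $a\in A$, replace $x$
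by $(x-a)/t\in\cB$. Each step divides $\delta(x)$ by $t$, so the process stops by
Krull's intersection theorem.
\end{proof}

\begin{rem}\label{swap}
If $t$ is a nonzerodivisor in a ring and $g$ is a nonzerodivisor modulo $t$, then
$t$ is a nonzerodivisor modulo $g$. Indeed, $tf=gc$ gives $c=tc'$ and then
$f=gc'$.
\end{rem}

\section{Lifting invariants of proper actions}

\begin{nota}\label{local}
In this section $A$ is a discrete valuation ring, $\cB\supset A$ is a domain
finitely generated over $A$, and $\nu$ is a proper $A$-linear LND of $\cB$. We
suppose that

(a) $\cB[1/t]=K[x,y,s]=K^{[3]}$ and $\nu=\partial/\partial s$ on this ring;

(b) $\cB/t\cB=\kappa[u,v,w]=\kappa^{[3]}$ and $\nu$ induces $\partial/\partial w$
on this ring.

\noindent Put $R=\Ker\nu$. Since $t\cB\cap R=tR$, the ring $\bar R=R/tR$ is a
$\kappa$-subalgebra of $\kappa[u,v]$. By Lemma \ref{x} we can suppose that
$x\in R$ and that $\bar x=\bar x(u,v)$ is nonconstant.
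\end{nota}

\begin{prop}\label{lift}
One has $\bar R=\kappa[u,v]$.
\end{prop}

\begin{proof}
For all but finitely many $\lambda\in\kappa$ the polynomial $\bar x$ is
nonconstant on the line $u-\lambda v=0$, and any two of the forms $u-\lambda v$
generate $\kappa[u,v]$. Taking such a form as the first coordinate, we are reduced
to proving that $u\in\bar R$ when $\bar x(0,v)$ is nonconstant.

\smallskip
{\em Step 1. Base change.} Let $T$ be the $t$-adic completion of $A[x]$. It is a
regular domain, flat over $A[x]$, with $T/tT=\kappa[x]$. Put
$\cB'=\cB\otimes_{A[x]}T$ and extend $\nu$ to a $T$-linear LND of $\cB'$, which is
again proper. Then
\[
\cB'[1/t]=T[1/t][y,s]\quad\text{and}\quad \cB'/t\cB'=\kappa[u,v,w].
\]
By flatness $t$ is a nonzerodivisor in $\cB'$, and the kernel of $\nu$ on $\cB'$
is $R\otimes_{A[x]}T$. The image of this kernel in $\kappa[u,v,w]$ is $\bar R$.
So it suffices to find $G\in\cB'$ with $\nu(G)=0$ and $\bar G\in\kappa^*u$.

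\smallskip
{\em Step 2. The deformed line.} Lift $u,w$ to $\tilde u,\tilde w\in\cB$, and let
$S$ be the $t$-adic completion of $\cB/(\tilde u,\tilde w)$. By Remark \ref{swap},
applied twice, $t$ is a nonzerodivisor in $\cB/(\tilde u,\tilde w)$ and hence in
$S$. As $S$ is $t$-adically separated and $S/tS=\kappa[v]$, the ring $S$ is a
domain. Modulo $t$ the natural map $T\to S$ becomes
\[
\kappa[x]\to\kappa[v],\qquad x\mapsto\bar x(0,v),
\]
which is finite and injective. Since $T$ and $S$ are complete and have no
$t$-torsion, $T\to S$ is finite and injective too.

Lemma \ref{sweep}, applied to the natural map $\pi:\cB'\to S$, now gives a
{\em finite} homomorphism $\mu:\cB'\to S[\tau]$. By (b) its reduction is
\[
\bar\mu:\kappa[u,v,w]\to\kappa[v,\tau],\qquad (u,v,w)\mapsto(0,v,\tau).
\]
Thus $\bar\mu$ is surjective and has kernel $(u)$.

\smallskip
{\em Step 3. The equation of the swept hypersurface.} Invert $t$. The domain
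$S[1/t]$ is integral over the normal domain $T[1/t]$. Hence the monic minimal
polynomial $F$ of $\pi(y)$ lies in $T[1/t][y]$ and generates the kernel of
$\pi:T[1/t][y]\to S[1/t]$. By (a) we have $\mu(y)=\pi(y)$, while
$\mu(s)=\pi(s)+\tau$ is transcendental over $S[1/t]$. Therefore $F$ also generates
the kernel of $\mu$ on $\cB'[1/t]=T[1/t][y,s]$.

Since $\cB'$ is a Noetherian domain, we can write $F=t^nG$ with $n\in\Z$ and
$G\in\cB'\setminus t\cB'$. Then $\nu(G)=0$, because $F$ does not involve $s$.
Neither $S[\tau]$ nor, by Remark \ref{swap}, $\cB'/G\cB'$ has $t$-torsion. It
follows that the kernel of $\mu$ on $\cB'$ is $G\cB'$.

\smallskip
{\em Step 4. Reduction modulo $t$.} We have an exact sequence of $\cB'$-modules
\[
0\to\cB'/G\cB'\to S[\tau]\to M\to0 .
\]
Here $M$ is finitely generated because $\mu$ is finite, and $tM=M$ because
$\bar\mu$ is surjective. A surjective endomorphism of a finitely generated module
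is injective, so $M$ has no $t$-torsion. Hence the sequence remains exact modulo
$t$. This says that $(\bar G)=\Ker\bar\mu=(u)$, that is, $\bar G\in\kappa^*u$.
\end{proof}

\begin{cor}\label{slice}
The derivation $\nu$ has a slice in $\cB$, and $R=A^{[2]}$.
\end{cor}

\begin{proof}
By (a) there is $f\in\cB$ with $\nu(f)=t^n$ for some $n\ge0$. Take $n$ minimal.
If $n>0$, then $\bar f\in\kappa[u,v]=\bar R$. So $f=r+tf'$ with $r\in R$ and
$f'\in\cB$, and $\nu(f')=t^{n-1}$, a contradiction. Thus $f$ is a slice. In
particular $R\simeq\cB/f\cB$ is finitely generated over $A$. Since
$R[1/t]=K[x,y]$ and $R/tR=\kappa[u,v]$, we can apply (F2).
\end{proof}

\section{Main Theorem}

\begin{thm}\label{dedekind}
Let $A\supset\Q$ be a Dedekind domain and $\cB\supset A$ be a domain finitely
generated over $A$. Suppose that
$\cB\otimes_A\kappa(\mathfrak p)=\kappa(\mathfrak p)^{[3]}$ for the residue field
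$\kappa(\mathfrak p)$ of every prime ideal $\mathfrak p$ of $A$. Then every proper
$A$-linear LND $\nu$ of $\cB$ has a slice, and $\Ker\nu$ is the symmetric algebra
of a projective $A$-module of rank two.
\end{thm}

\begin{proof}
If $A$ is a field, this is (F1). Otherwise let $\mathfrak m$ be a maximal ideal of
$A$. The derivations induced on the generic and closed fibers of
$\cB_{\mathfrak m}$ are proper and hence free. By (F1) the assumptions of Notation
\ref{local} hold over $A_{\mathfrak m}$. Corollary \ref{slice} shows that the ideal
$\nu(\cB)\cap A$ of $A$ is not contained in $\mathfrak m$, and that
$(\Ker\nu)_{\mathfrak m}=A_{\mathfrak m}^{[2]}$. As $\mathfrak m$ is arbitrary, there
is a slice $s\in\cB$. Then $\Ker\nu\simeq\cB/s\cB$ is finitely presented over $A$,
and (F3) applies.
\end{proof}

\subsection*{Proof of Theorem \ref{0.1}}
Let $x_1$ be the preserved coordinate. Apply Theorem \ref{dedekind} to
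$A=\bk[x_1]$ and $\cB=\bk^{[4]}=A^{[3]}$. Projective $A$-modules are free, so
$\Ker\nu=\bk[x_1,x_2,x_3]$ for some $x_2,x_3$. If $x_4$ is a slice, then
$\cB=\bk[x_1,x_2,x_3,x_4]$ and $\nu=\partial/\partial x_4$. \hfill$\square$

\section{Fourfolds with normal fibers}

This section proves Theorem \ref{0.2} and is not needed for Theorem \ref{0.1}.
The fibers are no longer known to contain suitable lines, so we use germs of
curves instead. The idea of combining such germs with balanced multiplicities is
taken from \cite[Section 6]{Ka18}. The tower of modifications is replaced by a
single key polynomial in the sense of MacLane \cite{Mac}, obtained by the
Tschirnhausen transformation of Abhyankar and Moh \cite{AbMo}. For related
descriptions of algebras with generic fiber $K^{[2]}$ see \cite{Sa} and
\cite{BhDa}.

\begin{nota}\label{discs}
Let the assumptions of Theorem \ref{0.2} hold and fix $b\in B$. A prime element
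$t\in\C[X]$ defining a component of $X_b$ is a unit on the generic fiber. Units
are invariant, so $t\in K[x,y]^*=K^*$. As $\varphi$ is surjective, the divisor of
$t$ on $B$ is $b$, and the fiber $E=X_b$ is reduced and irreducible. Put
$A=\cO_{B,b}$ and $\cB=\C[X]\otimes_{\C[B]}A$. Let $\nu$ be the LND of the action
and $R$ be its kernel on $\cB$. Thus $R$ consists of the elements of $K[x,y]$ of
nonnegative order along $E$. By Lemma \ref{x} we can suppose that $x,y\in R$ and
that $x$ is nonconstant on $E$.

Identify the completion of $\cB_{(t)}$ with $\C(E)[[t]]$, choosing a coefficient
field that contains $\C(x)$, and expand $y=\sum y_it^i$. Some $y_i$ is
transcendental over $\C(x)$. Otherwise the residue field of $K(x,y)$ would be
algebraic over $\C(x)$, and since $\C(X)$ has transcendence degree one over
$K(x,y)$ we would get $\dim E\le2$. Let $y_n$ be the first transcendental
coefficient and write
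\[
y=\eta+t^n\zeta,\qquad \eta=\sum_{i<n}y_it^i,\qquad
L=\C(x,y_0,\dots,y_{n-1}),\qquad e=[L:\C(x)].
\]
As $\bar\zeta=y_n$ is transcendental over $L$, the order of $g\in K[x][y]$ along
$E$ is the least order of a coefficient of $g(\eta+t^n\zeta)\in L((t))[\zeta]$,
where $\zeta$ is treated as a variable.

For $a\in\C$ we now put $T=\C[[t,x-a]]$ and let $\Omega$ be an algebraic closure of
$\C((x-a))$. The $e$ embeddings $L\to\Omega$ over $\C(x)$ send $\eta$ to
$\eta_1,\dots,\eta_e\in\Omega[t]$. The {\em discs} $D_j=\eta_j+t^n\Omega[[t]]$ are
pairwise disjoint. For $g\in\Omega((t))[y]$ let $V(g)$ be the least order in $t$ of
a coefficient of the polynomials $g(\eta_j+t^n\zeta)$, $j=1,\dots,e$. If
$V(g)\ge0$, we call their reductions in $\Omega[\zeta]$ the {\em residues} of $g$.
On $K[x,y]$ the function $V$ is the order along $E$.

The number $N=n+\sum_{i\ne j}\ord(\eta_j-\eta_i)$ does not depend on $j$ or $a$,
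since the $\eta_j$ are the conjugates of $\eta$ over $\C(x)$. We call
$P\in\Omega((t))[y]$ {\em admissible} if it is monic of degree $e$ and $V(P)\ge N$.
An example is $P_0=\prod_j(y-\eta_j)$.
\end{nota}

For $k\ge0$ let $J_k=A[x,y]\cap t^kR$. This is the kernel of the substitution
$A[x,y]\to L[t,\zeta]/(t^k)$. The ring $T$ is flat over $A[x]$, and
$L_a:=L\otimes_{\C[x]}\C[[x-a]]$ embeds in $\Omega^e$. Therefore
\begin{equation}\label{flat}
J_k\otimes_{A[x]}T=\{g\in T[y]\mid V(g)\ge k\}.
\end{equation}

\begin{lem}\label{expand}
{\rm (i)} If $c\in\Omega((t))[y]$, $\deg c<e$, and $V(c)\ge0$, then the residues of
$c$ are constants and $t^Nc\in\Omega[[t]][y]$.

{\rm (ii)} Let $P$ be admissible and $z=t^{-N}P$. Then every residue of $z$ has
degree one. If $g=\sum c_iz^i$ with $\deg c_i<e$, then $V(g)=\min_iV(c_i)$.
\end{lem}

\begin{proof}
By Lagrange's formula $c=\sum_j c(\eta_j)\ell_j$, where $c(\eta_j)\in\Omega[[t]]$
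and $\ell_j=\prod_{i\ne j}(y-\eta_i)/(\eta_j-\eta_i)$. The denominator of $\ell_j$
has order $N-n$. Its residue on $D_j$ is $1$, and for $i\ne j$ its order on $D_i$
is $n-\ord(\eta_i-\eta_j)>0$. This gives (i). The residues of $t^{-N}P_0$ have
degree one, and by (i) those of $z$ differ from them by constants. Finally,
normalize $g\ne0$ so that $\min_iV(c_i)=0$. On some disc the constant residues of
the $c_i$ are not all zero, and then the residue of $g$ on that disc is nonzero.
\end{proof}

Let $\Gamma$ be the normalization of the affine $x$-line in $L$. Since $E$ is
normal, $x|_E$ factors through a morphism $h:E\to\Gamma$. It is surjective, because
$\Gamma$ with a point removed is not a polynomial curve. Its fibers are surfaces,
so each of them contains a smooth point of $E$.

\begin{lem}\label{germs}
For every $\alpha\in\Gamma$ over $a$ let $q_\alpha\in h^{-1}(\alpha)$ be a smooth
point of $E$. There are finite free $T$-algebras $S_\alpha\simeq\C[[t,\theta]]$ and
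$A[x]$-homomorphisms $\pi_\alpha:\cB\to S_\alpha$ centered at $q_\alpha$ with the
following property. If $F_\alpha\in T[y]$ is the characteristic polynomial of
$\pi_\alpha(y)$, then some product $F$ of positive powers of all the $F_\alpha$ has
the same number $m\ge1$ of roots in each disc $D_j$, counted with multiplicity, and
has no other roots.
\end{lem}

\begin{proof}
Choose formal coordinates $t,\theta,\theta',\theta''$ on $X$ at $q_\alpha$ such that
$x-a$ has finite order $d$ on the $\theta$-axis, and define $\pi_\alpha$ by
$\theta'=\theta''=0$. By Weierstrass preparation $S_\alpha=T[\theta]/(W)$, where $W$
is monic of degree $d$ and $\bar W$ is the minimal polynomial of $\theta$ over
$\C((x-a))$. By Hensel's lemma there are $d$ homomorphisms $S_\alpha\to\Omega[[t]]$
over $T$. The Galois group $\mathcal G$ of $\Omega$ over $\C((x-a))$ permutes them
transitively, and the roots of $F_\alpha$ are the images of $\pi_\alpha(y)$.

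Let $\chi:\cB\to\Omega[[t]]$ be the composition of $\pi_\alpha$ with one of them. We
claim that $\chi(y)$ lies in a disc whose embedding $L\to\Omega$ is centered at
$\alpha$. This is trivial for $n=0$, so let $n>0$ and consider
\[
\cB_n=(\cB/t^n\cB)\otimes_{\C[x]}\C(x)\subset\C(E)[t]/(t^n).
\]
The ring $\cB_n/t\cB_n$ contains $\C[\Gamma]\otimes_{\C[x]}\C(x)=L$. Since $L$ is
finite and separable over $\C(x)$, a $\C(x)$-homomorphism from $L$ lifts uniquely
through any nilpotent ideal. Hence $\cB_n$ contains the subfield $L$ of the
coefficient field $\C(E)$, and the map $\cB_n\to\Omega[t]/(t^n)$ induced by $\chi$
sends $L$ into $\Omega$. This embedding is centered at $h(q_\alpha)=\alpha$. As
$y=\eta$ in $\cB_n$, the claim follows.

The embeddings centered at $\alpha$ form one $\mathcal G$-orbit. So the roots of
$F_\alpha$ are equally distributed among the corresponding discs. Every disc belongs
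to exactly one $\alpha$, and it remains to choose the exponents.
\end{proof}

Factoring $F$, we see that $G:=t^{-mN}F$ satisfies $V(G)=0$ and that all residues
of $G$ have degree $m$.

\begin{prop}\label{key}
There is an admissible polynomial in $A[x,y]$.
\end{prop}

\begin{proof}
Fix $a$. For an admissible $P$ and $z=t^{-N}P$ write
\[
G=z^m+cz^{m-1}+\sum_{i<m-1}c_iz^i,\qquad \deg c<e,\quad \deg c_i<e .
\]
By Lemma \ref{expand} we have $V(c)\ge0$, so $P+t^Nc/m$ is admissible as well. If
$c\ne0$, then
\[
\deg\bigl(G-(z+c/m)^m\bigr)<\deg c+(m-1)e,
\]
so this change of $P$ lowers $\deg c$. After finitely many changes $c=0$, that is,
$\deg(F-P^m)<(m-1)e$. Comparing the coefficients of $y^{me-1},\dots,y^{me-e}$ in
turn, we find that $P\in T[y]$.

Let $I\subset A[x]$ be the ideal formed by the coefficients of $y^e$ in the elements
of $J_N$ of degree at most $e$ in $y$. By \eqref{flat} and flatness we have just
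shown that $IT=T$. Thus $I$ lies in none of the maximal ideals $(t,x-a)$. Since
$t^N\in I$, we get $1\in I$.
\end{proof}

\subsection*{Proof of Theorem \ref{0.2} (1) and (2)}
Take $P$ from Proposition \ref{key}. Put $z=t^{-N}P\in R$ and
$R_0=\{c\in R\mid\deg_yc<e\}$. Division by the monic polynomial $P$ and Lemma
\ref{expand} (ii) give $R=\bigoplus_iR_0z^i$. By Lemma \ref{expand} (i), $R_0$ is
contained in $\sum_{i<e}t^{-N}A[x]y^i$, so it is a finite $A[x]$-module. Hence $R$ is
finitely generated over $A$.

By the same lemma the image $\bar R_0$ of $R_0$ in $\bar R=R/tR\subset\C[E]$ lies in
$L$, and $\bar z$ is transcendental over $L$. Therefore $\bar R_0=\bar R\cap L$ is the
coordinate ring of a curve $C$, and $\bar R=\C[C][\bar z]$. This curve is polynomial
because $E$ dominates it.

Now let $b$ vary, and choose $x,y$ to be regular on $X$. For all but finitely many
$b$ they remain algebraically independent on $X_b$, and then $R=A[x,y]$. Adjoin to
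$\C[B][x,y]$ finitely many global invariants which generate $R$ over $A$ for each of
the remaining points $b$. The resulting ring is the whole ring of invariants, since
this is so at every point of $B$. The functions $x,y$ define the required morphism
$Q\to B\times\C^2$. \hfill$\square$

\begin{lem}\label{qf}
Under the assumptions of Theorem \ref{0.2} {\rm (3)} the fiber of the quotient
morphism $X\to Q$ through any smooth point $q$ of $E$ is a finite union of orbits.
\end{lem}

\begin{proof}
As $\nu$ is surjective on every ring $\C[X_b]$, the $\C[B]$-module $\C[X]/\nu(\C[X])$
is divisible. Modulo torsion it is a $K$-vector space of at most countable dimension
over $\C$, and hence zero. So $\nu$ has a slice $s$ on the generic fiber, and
$\cB[1/t]=K[x,y,s]$.

Apply Lemma \ref{germs} with $a=x(q)$ and with $q$ among the $q_\alpha$. Put
$\cB'=\cB\otimes_{A[x]}T$. By \eqref{flat} we have $G\in R\otimes_{A[x]}T\subset\cB'$.
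All residues of $G$ have degree $m$, so $\bar G\in L_a[\bar\zeta]$ has an invertible
leading coefficient. The ring $\C(E)\otimes_LL_a$ is flat over $L_a[\bar\zeta]$ and
contains $\cB'/t\cB'$. Hence $G$ is a nonzerodivisor modulo $t$. By Remark \ref{swap}
no component of $\{G=0\}\subset\Spec\cB'$ lies in $\{t=0\}$.

Let $H_\alpha\subset\Spec\cB'$ be the image of $G_a\times\Spec S_\alpha$ under the
action. It is irreducible, and it is closed by Lemma \ref{sweep}. Since
$\cB'[1/t]=T[1/t][y,s]$, it coincides with $\{F_\alpha=0\}$ outside $\{t=0\}$. Taking
closures, we get $\{G=0\}=\bigcup_\alpha H_\alpha$.

Restrict this equality to the fiber over the closed point of $\Spec T$. There
$H_\alpha$ becomes the orbit of $q_\alpha$, and $G$ agrees with some $g\in R$. So the
invariant equations $t=x-a=g=0$ define a finite union of orbits, which contains $q$.
\end{proof}

\subsection*{Proof of Theorem \ref{0.2} (3)}
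By properness $X$ is a principal $G_a$-bundle over a separated algebraic space $Y$ of
finite type (see \cite[Section 1.1]{DFJ}). The natural morphism $\beta:Y\to Q$ is an
isomorphism over the generic point of $B$. Each fiber $Y_b=X_b/G_a$ is a normal affine
surface and has only finitely many singular points. Therefore $\beta$ is quasi-finite
by Lemma \ref{qf}. An algebraic space which is separated and quasi-finite over a scheme
is a scheme \cite[Chapter II, Section 6]{Kn}. Since $Q$ is normal, Zariski's Main
theorem shows that $\beta$ is an open embedding.

Being normal, the open subset $Y_b$ of $Q_b=C\times\C$ lies in $C_{\rm reg}\times\C$,
which is open in the normalization $\C^2$ of $Q_b$. An affine open subset of $\C^2$
other than $\C^2$ itself carries a nonconstant invertible function, whereas $X_b$ has no
nonconstant morphism to $\C^*$. Hence $Y_b=\C^2$, the curve $C$ is smooth, and
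$Y_b=Q_b$. Thus $Y=Q$ is affine, and the principal bundle $X\to Q$ is trivial. Finally,
$Q$ is a vector bundle of rank two over $B$ by (F2) and (F3). \hfill$\square$

\subsection*{Concluding remark}
Once (a) and (b) of Notation \ref{local} are known, and for this freeness is enough,
properness enters the proof of Theorem \ref{dedekind} only through the finite generation
of the module $M$ in Step 4. Winkelmann's examples \cite{Wi} on $\C^4$ and $\C^5$ show,
respectively, that in that theorem properness cannot be weakened to freeness and that $A$
cannot be replaced by $\C^{[2]}$.

\begin{thebibliography}{BhDa}

\bibitem[AbMo]{AbMo} S.~S.~Abhyankar, T.~T.~Moh, {\em Newton--Puiseux expansion and
generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. {\bf 260} (1973),
47--83; {\bf 261} (1973), 29--54.

\bibitem[BCW]{BCW} H.~Bass, E.~H.~Connell, D.~L.~Wright, {\em Locally polynomial algebras
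are symmetric algebras}, Invent. Math. {\bf 38} (1976/77), 279--299.

\bibitem[BhDa]{BhDa} S.~M.~Bhatwadekar, D.~Daigle, {\em On finite generation of kernels of
locally nilpotent $R$-derivations of $R[X,Y,Z]$}, J. Algebra {\bf 322} (2009), 2915--2926.

\bibitem[DaKa]{DaKa} D.~Daigle, S.~Kaliman, {\em A note on locally nilpotent derivations
and variables of $k[X,Y,Z]$}, Canad. Math. Bull. {\bf 52} (2009), 535--543.

\bibitem[DFJ]{DFJ} A.~Dubouloz, D.~R.~Finston, I.~Jaradat, {\em Proper triangular
$\mathbb{G}_a$-actions on $\mathbb{A}^4$ are translations}, Algebra Number Theory {\bf 8}
(2014), 1959--1984; arXiv:1303.1032.

\bibitem[Fre]{Fre} G.~Freudenburg, {\em Algebraic theory of locally nilpotent
derivations}, Encyclopaedia Math. Sci. {\bf 136}, Springer, 2006.

\bibitem[Ka04]{Ka04} S.~Kaliman, {\em Free $\C_+$-actions on $\C^3$ are translations},
Invent. Math. {\bf 156} (2004), 163--173.

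\bibitem[Ka18]{Ka18} S.~Kaliman, {\em Proper $G_a$-actions on $\C^4$ preserving a
coordinate}, Algebra Number Theory {\bf 12} (2018), 227--258; arXiv:1506.06082.

\bibitem[Kn]{Kn} D.~Knutson, {\em Algebraic spaces}, Lecture Notes in Math. {\bf 203},
Springer, 1971.

\bibitem[Mac]{Mac} S.~MacLane, {\em A construction for absolute values in polynomial
rings}, Trans. Amer. Math. Soc. {\bf 40} (1936), 363--395.

\bibitem[Miy]{Miy} M.~Miyanishi, {\em Normal affine subalgebras of a polynomial ring}, in:
Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, Tokyo, 1986, 37--51.

\bibitem[Sa]{Sa} A.~Sathaye, {\em Polynomial ring in two variables over a D.V.R.: a
criterion}, Invent. Math. {\bf 74} (1983), 159--168.

\bibitem[Ses]{Ses} C.~S.~Seshadri, {\em Quotient spaces modulo reductive algebraic
groups}, Ann. of Math. (2) {\bf 95} (1972), 511--556.

\bibitem[Wi]{Wi} J.~Winkelmann, {\em On free holomorphic $\C$-actions on $\C^n$ and
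homogeneous Stein manifolds}, Math. Ann. {\bf 286} (1990), 593--612.

\end{thebibliography}

\end{document}
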